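\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fout}{f^{\mathrm{out}}}
\newcommand{\win}{w^{\mathrm{in}}}

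\begin{document}

\title{Constant mean curvature $k$-noids of arbitrary genus in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g\geq0$, $k\geq3$ and $H\in[0,1/2]$ we construct a properly immersed surface in $\H^2\times\R$ with constant mean curvature $H$, genus $g$ and $k$ embedded vertical ends. If $g\leq k-2$, the surface can be chosen embedded for every such $H$. If $H$ is zero or small, it can be chosen embedded for every $g$. In particular, an embedded minimal surface of genus $g$ with finite total curvature and $k$ planar ends exists if and only if $k\geq3$ or $g=0$. The surfaces are obtained by inserting small catenoids and Costa--Hoffman--Meeks surfaces between tangent vertical cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Most known $k$-noids in $\H^2\times\R$ with constant mean curvature $H\in[0,1/2]$ come from conjugate Plateau constructions. In genus zero there are the minimal examples of \cite{MR,Pyo}, Plehnert's two dihedrally symmetric families for the whole range of $H$ \cite{Ple1}, and their extension in \cite{CMR}. Genus one was reached for $H=1/2$ in \cite{Ple2}, for $H=0$ in \cite{CM}, and for $0<H\leq1/2$ in \cite{CS}, where embeddedness is shown for $H>\frac12\cos(\pi/k)$. For genus $g\geq2$ the only examples we are aware of are the embedded minimal surfaces of Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR}. These need $k$ to be large in terms of $g$, and their authors suggested that some bound of this kind may be necessary. Kloeckner and Mazzeo \cite{KM} raised the opposite possibility, that other gluing constructions give every genus with only three ends. The least number of ends is still listed as an open question in \cite{CR}.

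In this paper we construct $k$-noids of every genus $g$, for every $k\geq3$ and every $H\in[0,1/2]$, see Theorem~\ref{T:main}. They can be chosen properly embedded in each of the following cases:
\begin{itemize}
\item $g$ is arbitrary and $0\leq H\leq H_0$, for a constant $H_0=H_0(g,k)>0$;
\item $H\in[0,1/2]$ is arbitrary and $g\leq k-2$.
\end{itemize}
For $H=0$ this confirms the possibility raised in \cite{KM}, and it determines all topological types of embedded minimal surfaces with finite total curvature and planar ends, see Corollary~\ref{C:minimal}. For $H>H_0$ and $g>k-2$ our surfaces are only immersed, with embedded ends. We do not decide whether embedded ones exist there.

The method is gluing, and several of its ingredients are borrowed. Small catenoids are matched with Green's functions as in \cite{MPP}, and the mismatch is measured by $1$-jets as in Kapouleas' linearized doubling \cite{Kap}. The linear theory on the Costa--Hoffman--Meeks surfaces follows Hauswirth and Pacard \cite{HP}. Morabito \cite{Mor2} glued these surfaces into $\H^2\times\R$ with horizontal ends, which gives infinite total curvature; we turn them on their side. Tangent horospheres of $\H^3$ were joined by necks in \cite{PP}, and ends close to those of the catenoids with $H=1/2$ from \cite{DH} were studied in \cite{Chr}.

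Section~\ref{S:cyl} contains the facts we need on vertical cylinders. Section~\ref{S:ref} provides the building blocks: the Euclidean models, graphs over a cylinder, and two configurations of tangent cylinders. The critical case $H=1/2$ needs an asymptotic profile, which we obtain from a conservation law. In Section~\ref{S:noids} we glue the blocks, solve the mean curvature equation and prove embeddedness.

\section{Vertical cylinders in $\H^2\times\R$}\label{S:cyl}

Fix $H\in[0,1/2]$ and put $c=\sqrt{1-4H^2}$. Up to scaling, this covers all products with base curvature $\kappa<0$ and $\kappa+4H^2\leq0$. We write $t$ for the height and $\cH$ for the mean curvature. Throughout, maps commute with the reflection $t\mapsto-t$ and functions are even under it.

An \emph{$H$-curve} is a complete curve $\gamma\subset\H^2$ with a unit normal $n$, with respect to which its curvature is $2H$. It bounds a closed convex set $D$ on the side of $n$, and the \emph{cylinder} $\gamma\times\R$ has $\cH=H$. In the hyperboloid model the vector $\nu=n+2HX$ does not depend on the point $X\in\gamma$, and
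\[
\la\nu,\nu\ra=c^2,\qquad D=\{X\in\H^2\colon\la X,\nu\ra\geq-2H\}.
\]
Nearby vectors of square $c^2$ describe nearby $H$-curves.

\begin{lemma}\label{L:dist}
Let $H>0$ and $\lambda(\eta)=(1+4H^2)\cosh\eta+4H\sinh\eta$. Suppose that $\nu+\nu'$ is future timelike and that $\la\nu,\nu'\ra=-\lambda(\eta)$ with $\eta\geq0$. Then $\dist(D,D')=\eta$. If $\eta=0$, then $D$ and $D'$ have exactly one common point.
\end{lemma}

\begin{proof}
Let $e$ be a unit tangent vector at $X\in\H^2$. Take the two $H$-curves that cross the geodesic in direction $e$ orthogonally at the signed distances $\pm\eta/2$ from $X$, with opposite normals pointing away from each other. By strict convexity they have the stated properties. Their vectors are
\[
(\sinh\tfrac\eta2+2H\cosh\tfrac\eta2)X\pm(\cosh\tfrac\eta2+2H\sinh\tfrac\eta2)e .
\]
This pair has the same Gram matrix as $\nu,\nu'$ and a future timelike sum. So the two pairs are congruent.
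\end{proof}

Let $s$ be arc length on $\gamma$, and let $z$ be the signed distance from $\gamma$ in the direction of $n$. These \emph{Fermi coordinates} are global, and the metric is $\phi(z)^2ds^2+dt^2+dz^2$ with $\phi(z)=\cosh z-2H\sinh z$. A graph $z=f(s,t)$ has
\begin{equation}\label{E:mc}
2\cH=\frac1\phi\,\partial_s\Big(\frac{f_s}{\phi W}\Big)+\frac1\phi\,\partial_t\Big(\frac{\phi f_t}{W}\Big)-\frac{\phi'}{\phi}\,\frac{1+f_t^2}{W},
\qquad W^2=1+\frac{f_s^2}{\phi^2}+f_t^2,
\end{equation}
where $\phi=\phi(f)$. The linearization at $f=0$ is $\Delta-c^2$, with $\Delta$ the flat Laplacian.

We call an end \emph{vertical} if it is such a graph over the complement of a compact set, with the following behaviour at infinity.
\begin{itemize}
\item $H<1/2$: The function $f$ and its first two derivatives decay exponentially. For $H=0$ the end is thus asymptotic to a vertical plane, that is, it is planar.
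\item $H=1/2$: We have $W\to1$. Since $c=0$, decay of $f$ cannot be expected, and our ends drift away from the cylinder at most logarithmically.
\end{itemize}
A vertical end is properly embedded, and its tangent planes become vertical. A \emph{$k$-noid} is a complete, connected, oriented, immersed surface with constant mean curvature and $k$ ends, all of them vertical.

\section{Reference surfaces}\label{S:ref}

Fix $\alpha\in(0,1)$. Suppose a surface carries a positive weight $r$. The \emph{local norms} of a function at a point $q$ are its H\"older norms on a ball about $q$, of radius a small fixed multiple of $r(q)$, computed after dilating by $1/r(q)$. The space $C^{j,\alpha}_\delta$ consists of the even functions whose local $C^{j,\alpha}$ norms are at most a constant times $r^\delta$. For smooth functions, a bound $O(\mu)$ refers to the local norms of every order.

\subsection{Minimal surfaces in $\R^3$}

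We write points of $\R^3$ as $(x,x_3)$ with $x=(x_1,x_2)$, and here even means even in $x_2$. A \emph{model} $M$ is the catenoid $|x|=\cosh x_3$ or a Costa--Hoffman--Meeks surface of genus $g\geq1$ \cite{HM}, together with either of its unit normals $N$. The latter surface is properly embedded and has one planar and two catenoidal ends. We place it so that it is invariant under the reflection in $x_2=0$ and the rotation by $2\pi/(g+1)$ about the $x_3$-axis.

For large $R\geq3$, the part $|x|\geq R$ of a model consists of one graph for each end $p$,
\begin{equation}\label{E:ends}
x_3=U_p(x)=a_p\log|x|+b_p+O(|x|^{-2}).
\end{equation}
The rotation excludes a term of order $|x|^{-1}$. We scale so that the $a_p$ are $-1,1$ for the catenoid and $-1,0,1$ otherwise. On the end $p$ the normal tends to $\sigma_pe_3$, with $\sigma_p=\pm1$.

Choose a smooth even weight $r\geq1$ with $r=|x|$ on the ends and $r<R$ elsewhere. Choose a smooth symmetric vector field $V$ along $M$ with $\la V,N\ra>0$ and $V=\sigma_pe_3$ on the end $p$. We write $M+wV$ for the surface $q\mapsto q+w(q)V(q)$. The linearization of its $2\cH$ at $w=0$ is
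\[
\cL_Mw=(\Delta_M+|A|^2)(\la V,N\ra w).
\]
On an end, $\cL_M$ is the linearization of $u\mapsto\Div\cA(\nabla u)$ at $U_p$, where $\cA(\xi)=\xi/\sqrt{1+|\xi|^2}$. Hence $\cL_M=\Delta+O(r^{-2})\nabla^2+O(r^{-3})\nabla$ there.

We quote two results.
\begin{itemize}
\item For $\delta\in(1,2)$ the Jacobi operator $\Delta_M+|A|^2$ is Fredholm from the H\"older space of weight $\delta$ to that of weight $\delta-2$. Its range is the annihilator of the Jacobi fields of weight $-\delta$ \cite{LM,Maz}.
\item Every bounded Jacobi field on $M$ is a combination of $N_1,N_2,N_3$ and $x_1N_2-x_2N_1$. This is classical for the catenoid. It is due to Nayatani \cite{Nay} for $g\leq37$ and to Morabito \cite{Mor1} for all larger $g$.
\end{itemize}

\begin{lemma}\label{L:model}
The operator $\cL_M\colon C^{2,\alpha}_{3/2}\to C^{0,\alpha}_{-1/2}$ has a bounded right inverse. Moreover, there is a smooth even function $\psi$ on $M$ with $\cL_M\psi=2$ and, on each end $p$,
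\begin{equation}\label{E:psi}
\psi=x_1^2+d_px_1+O(\log^2r),\qquad d_p\in\R.
\end{equation}
\end{lemma}

\begin{proof}
An even bounded Jacobi field is a combination of $N_1$ and $N_3$. On a catenoidal end $N_3\to\pm1$ and $N_1=\pm x_1r^{-2}+O(r^{-3})$. So no nonzero even Jacobi field is $O(r^{-3/2})$. Since even functions annihilate odd ones, $\cL_M$ is onto, and it has a finite dimensional kernel. This proves the first claim.

We have $2-\cL_M(x_1^2)=O(r^{-2})$. Hence there is $\psi_1\in C^{2,\alpha}_{3/2}$ such that $\psi=x_1^2+\psi_1$ satisfies $\cL_M\psi=2$. On an end, $|\Delta\psi_1|\leq Cr^{-2}$. The potential
\[
\psi_2(x)=\frac1{2\pi}\int_{|y|\geq R}\log\frac{|x-y|}{|y|}\,\Delta\psi_1(y)\,dy
\]
is bounded by $C\log^2r$. The difference $\psi_1-\psi_2$ is harmonic, even and bounded by $Cr^{3/2}$. It therefore equals $d_px_1+O(\log r)$. Schauder estimates give the bounds on the derivatives.
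\end{proof}

\subsection{Mean curvature equation for graphs}

We identify a cylinder with $\R^2$ and use polar coordinates $(r,\theta)$ on it. Fix $R_0\geq1$ and a radial cutoff function $\chi_\infty$, equal to $0$ for $r\leq R_0$ and to $1$ for $r\geq2R_0$. Put $\ell=\chi_\infty\log r$. Define spaces of even functions by
\begin{align*}
\cX&=e^{-c\sqrt{1+r^2}/2}\,C^{2,\alpha}(\R^2),&\cY&=e^{-c\sqrt{1+r^2}/2}\,C^{0,\alpha}(\R^2)&&\text{if }H<1/2,\\
\cX&=\R\ell\oplus C^{2,\alpha}_{-1/2},&\cY&=C^{0,\alpha}_{-5/2}&&\text{if }H=1/2,
\end{align*}
where the weight in the second line is $\sqrt{1+r^2}$.

In both cases $\Delta-c^2\colon\cX\to\cY$ is an isomorphism. Injectivity follows from the maximum principle for $c>0$ and from Liouville's theorem for $c=0$. The inverse is convolution with $G_c/2\pi$, where $G_c(r)=-K_0(cr)$ is a Bessel function for $c>0$ and $G_0(r)=\log r$. For $c=0$ the potential of $E\in\cY$ is $\frac1{2\pi}(\int E)\log r$, up to an error of order $r^{-1/2}$.

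For $H=1/2$ the logarithmic term is not a small perturbation in \eqref{E:mc}, because $\phi=e^{-f}$. With the vector fields $P=e^f\partial_s$ and $Q=\partial_t$ we have
\begin{equation}\label{E:crit}
2\cH-1=P\Big(\frac{Pf}{W}\Big)+Q\Big(\frac{Qf}{W}\Big)+\frac1W-1,\qquad W^2=1+(Pf)^2+(Qf)^2 .
\end{equation}
The terms with two derivatives in total are
\[
\cF_0(f)=P^2f+Q^2f-\tfrac12\big((Pf)^2+(Qf)^2\big).
\]
We substitute $s=\xi r^\beta$, where $(r,\theta)$ are now the polar coordinates of $(\xi,t)$ and $|\beta|$ is small. If $f=\beta\log r+w$, then in the coordinates $(\xi,t)$
\begin{equation}\label{E:PQ}
P=\frac{e^w}{1+\beta\cos^2\theta}\,\partial_\xi,\qquad Q=\partial_t-\frac{\beta\cos\theta\sin\theta}{1+\beta\cos^2\theta}\,\partial_\xi .
\end{equation}

\begin{lemma}\label{L:profile}
For small $|\beta|$ there is an even function $\omega_\beta\in C^{2,\alpha}(\S^1)$, depending smoothly on $\beta$ and of norm $O(\beta^2)$, such that $f=\beta\log r+\omega_\beta(\theta)$ solves $\cF_0(f)=0$.
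\end{lemma}

\begin{proof}
By \eqref{E:PQ}, $\Theta(\beta,\omega)=r^2\cF_0(\beta\log r+\omega(\theta))$ is a function of $\theta$ only. The map $\Theta\colon\R\times C^{2,\alpha}(\S^1)\to C^{0,\alpha}(\S^1)$ is smooth. It vanishes at $(0,0)$, and its derivative there is $(\beta,\omega)\mapsto\omega''$. The implicit function theorem gives an even $\omega_\beta=O(\beta^2)$ of mean zero such that $\Theta(\beta,\omega_\beta)$ is a constant $\mu$. It remains to show that $\mu=0$.

Put $q=1-sf_s$ and
\[
\Omega=\Big(qe^ff_s+\frac s2\big(e^ff_s^2+e^{-f}f_t^2\big)\Big)\,dt-qe^{-f}f_t\,ds .
\]
Differentiation gives
\begin{align*}
d\Omega&=q\Big(\partial_s(e^ff_s)+\partial_t(e^{-f}f_t)-\tfrac12\big(e^ff_s^2-e^{-f}f_t^2\big)\Big)\,ds\wedge dt\\
&=qe^{-f}\cF_0(f)\,ds\wedge dt .
\end{align*}
The dilation $(\xi,t)\mapsto2(\xi,t)$ acts by $(s,t,f)\mapsto(2^{1+\beta}s,2t,f+\beta\log2)$, and so it preserves $\Omega$. By Stokes' theorem
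\[
\mu\int_{1\leq r\leq2}qe^{-f}r^{-2}\,ds\,dt=0 .
\]
Since $q=1-\xi e^{-\omega_\beta}Pf=1+O(\beta)$ is positive, $\mu=0$.
\end{proof}

To a small $f\in\cX$ we associate a surface $\Gamma(f)$, written in Fermi coordinates. For $H<1/2$ it is the graph of $f$. For $H=1/2$ and $f=\beta\ell+w$ it is
\[
\Gamma(f)(\xi,t)=\big(\xi e^{\beta\ell},\ t,\ \beta\ell+\chi_\infty\omega_\beta+w\big).
\]
The first two components form a diffeomorphism of $\R^2$. So $\Gamma(f)$ is an entire graph, and on $r\leq R_0$ it is the graph of $f$.

\begin{proposition}\label{P:end}
The map $f\mapsto2\cH(\Gamma(f))-2H$ is smooth from a neighbourhood of $0$ in $\cX$ to $\cY$, with derivative $\Delta-c^2$ at $0$. The end of $\Gamma(f)$ is vertical.
\end{proposition}

\begin{proof}
For $H<1/2$ the map is given by an analytic function of the $2$-jet of $f$ which vanishes at $0$, and the claim follows.

For $H=1/2$ only the region $r\geq2R_0$ needs attention. There, consider sums of a $C^{j,\alpha}$ function of $\theta$, called the homogeneous part, and an element of $C^{j,\alpha}_{-1/2}$. They form a Banach algebra. Taking the homogeneous part commutes with products and with $r\partial_\xi$ and $r\partial_t$, and the homogeneous part of $1/r$ is zero.

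By \eqref{E:PQ}, the functions $rPf$ and $rQf$ lie in the algebra with $j=1$ and depend smoothly on $(\beta,w)$. In particular $W\to1$. By \eqref{E:crit}, the function $r^2(2\cH-1)$ lies in the algebra with $j=0$ and depends smoothly on $(\beta,w)$. Its homogeneous part is $\Theta(\beta,\omega_\beta)=0$. Hence $2\cH-1\in\cY$.

The first variation of $\Gamma$ at $0$ has normal component $f$. Its tangential component does not contribute, since the cylinder has constant mean curvature.
\end{proof}

\subsection{Configurations of cylinders}

A \emph{frame} is a system of Fermi coordinates $\Phi\colon\R^3\to\H^2\times\R$ about a vertical plane, with $x_2=t$ and metric
\[
\cosh^2x_3\,dx_1^2+dx_2^2+dx_3^2 .
\]
The $H$-curve through its origin with normal $\sigma\partial_3$, $\sigma=\pm1$, is locally the graph $x_3=\sigma h(x_1)$. Here $h$ is even and $h=Hx_1^2+O(x_1^4)$.

A \emph{configuration} consists of $H$-curves $\gamma_1,\dots,\gamma_k$ and finitely many \emph{nodes} $e$. Each node carries a model $M_e$ and a frame $\Phi_e$. Each end $p$ of $M_e$ is assigned to one of the curves, which passes through the origin of $\Phi_e$ with normal $\sigma_p\partial_3$. We require that different ends assigned to the same curve mark different points on it. We also require that the incidence graph of curves and nodes is connected. The \emph{genus} of the configuration is the first Betti number of this graph plus the sum of the genera of the models.

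The configuration is \emph{flexible} if its curves and frames extend to smooth families $\gamma_i(\zeta)$ and $\Phi_{e,\zeta}$, for small $\zeta=(\zeta_p^0,\zeta_p^1)_p$, with the following property. In the frame $\Phi_{e,\zeta}$, the curve assigned to an end $p$ of $M_e$ is locally a graph $x_3=u_{p,\zeta}(x_1)$ with
\[
u_{p,\zeta}(0)=\zeta_p^0,\qquad u_{p,\zeta}'(0)=\zeta_p^1 .
\]

\begin{lemma}[Chains]\label{L:chain}
Let $H\in[0,1/2]$, and let $k\geq3$ and $g\geq0$, or $(g,k)=(0,2)$. There is a flexible configuration of genus $g$ with $k$ curves in which the ends of each model, ordered by $a_p$, are assigned to consecutive curves, and any two consecutive curves share a node. For $H=0$ all curves coincide with one geodesic, the nodes have different origins, and all vectors $\partial_3$ point to the same side.
\end{lemma}

\begin{proof}
Start with a fixed frame and a model of genus $g$. An $H$-curve is determined smoothly by its $1$-jet and the choice of its normal. So $\zeta$ determines the first two or three curves.

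Suppose $\gamma_i$ is the last curve constructed and $i<k$. Choose a new point on it and a frame there with $\partial_3$ normal to $\gamma_i$. Assign the lower end of a suitably oriented catenoid to $\gamma_i$. Translating the frame along its $x_3$-axis and rotating it about the vertical line through its origin, we can give $\gamma_i(\zeta)$ any small $1$-jet. The jet prescribed for the upper end then determines $\gamma_{i+1}(\zeta)$.

The incidence graph is a tree. For $H=0$ the additional properties hold if we choose the frames accordingly.
\end{proof}

\begin{lemma}[Fans]\label{L:fan}
Let $H\in(0,1/2]$ and $0\leq g\leq k-2$. There is a flexible configuration of genus $g$ with $k$ curves in which all models are catenoids with $\sigma_p=a_p$, and which has the following properties.

If $\gamma_i$ and $\gamma_l$ share no node, then $\dist(D_i(\zeta),D_l(\zeta))$ has a positive lower bound for small $\zeta$. If they share a node, with upper and lower ends $\pm$, then $D_i\cap D_l$ is its origin, and
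\begin{equation}\label{E:gap}
\dist(D_i(\zeta),D_l(\zeta))\geq\zeta_+^0-\zeta_-^0-C|\zeta|^2 .
\end{equation}
Different nodes have different origins.
\end{lemma}

\begin{proof}
Take points $X_2,\dots,X_k$ in this order on an $H$-curve $\gamma_1$. Let $\gamma_i$ be the $H$-curve through $X_i$ with the opposite normal. Then $\nu_i=4HX_i-\nu_1$, and for $i,l\geq2$
\[
-\la\nu_i,\nu_l\ra=16H^2\big(\cosh\dist(X_i,X_l)-1\big)-c^2,\qquad\la\nu_i+\nu_l,X_i\ra=4H\la X_l,X_i\ra<0 .
\]
By Lemma~\ref{L:dist}, the sets $D_i$ and $D_l$ touch if $\cosh\dist(X_i,X_l)=1+1/(8H^2)$. They have positive distance if $\dist(X_i,X_l)$ is larger.

The distance between two points of $\gamma_1$ increases strictly, and without bound, with the arc between them. So we can make exactly $g$ of the $k-2$ pairs $D_i,D_{i+1}$ with $i\geq2$ touch, and keep all other pairs with $i,l\geq2$ apart. Put a catenoid at each of the $k-1+g$ points of contact. These points are different because the $D_i$ have disjoint interiors. The genus is $g$.

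To prove flexibility, fix a node. The jets $\zeta_\pm$ define two $H$-curves in its original frame. Write a point of $\H^2$ as $(\cosh x_3\cosh x_1,\cosh x_3\sinh x_1,\sinh x_3)$. Then their vectors are
\[
\nu_\pm(\zeta)=\big(2H\pm\zeta_\pm^0,\ \mp\zeta_\pm^1,\ \pm1+2H\zeta_\pm^0\big)+O(|\zeta|^2),
\]
so that
\begin{equation}\label{E:product}
-\la\nu_+(\zeta),\nu_-(\zeta)\ra=\lambda(0)+4H(\zeta_+^0-\zeta_-^0)+O(|\zeta|^2).
\end{equation}

Keep $\nu_1$ fixed, and choose $\nu_2(\zeta),\dots,\nu_k(\zeta)$ successively, of square $c^2$, such that each pair sharing a node has the product \eqref{E:product} of that node. The vector $\nu_i$ is subject to conditions against $\nu_i$, $\nu_1$ and possibly $\nu_{i-1}$. The Gram determinant of these vectors is $-16H^2$ if there are two of them, and $-4(1+12H^2)$ if there are three. So the conditions are independent, and the implicit function theorem applies.

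At each node the pairs $\nu_\pm(\zeta)$ and $\nu_i(\zeta),\nu_l(\zeta)$ now have the same nondegenerate Gram matrix. Hence a unique isometry near the identity takes the first pair to the second, and it depends smoothly on $\zeta$. We move the frame by this isometry. The distance estimates follow from Lemma~\ref{L:dist}, equation \eqref{E:product} and $\lambda'(0)=4H$.
\end{proof}

\section{Constant mean curvature $k$-noids}\label{S:noids}

We fix a flexible configuration and insert its models at a small scale $\eps$. Constants do not depend on $\eps$.

\subsection{Approximate solutions}

Let $S$ be the disjoint union of the \emph{sheets} $S_i=\gamma_i\times\R$. From now on $\cX$ and $\cY$ are the sums of the corresponding spaces over the sheets. Each end $p$ marks a point of $S$, which we also call $p$. Near it we use $x=(x_1,x_2)$ from the frame as coordinates on $S$, and we put $\rho=|x|$.

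Fix $\rho_1>0$, small in terms of the configuration, such that the discs $\rho\leq4\rho_1$ are disjoint. Take $R_0$ so large that $\chi_\infty$ vanishes on them. A condition $\rho\geq a$ is understood to include everything outside the discs. Let $\chi_a$ be a cutoff function of $\rho/a$, equal to $0$ for $\rho\leq a$ and to $1$ for $\rho\geq2a$.

We choose charts $\Psi_\zeta$ near $S\times\{0\}\subset S\times\R$, smooth in $\zeta$, as follows. For $\rho\geq3\rho_1$ we take Fermi coordinates of $\gamma_i(\zeta)\times\R$, for all $z\in\R$. On the disc $\rho\leq2\rho_1$ about an end $p$ of $M_e$ we put
\[
\Psi_\zeta(x,z)=\Phi_{e,\zeta}\big(x,\sigma_p(h(x_1)+z)\big).
\]
In between we interpolate with a cutoff function in the Fermi coordinates. At $\zeta=0$ both maps are the identity on $z=0$, with $\partial_z$ pointing to the same side. So the result is a chart for small $z$ and $\zeta$.

The signed distance of $\Psi_\zeta(y,z)$ from $\gamma_i(\zeta)\times\R$ has the form
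\begin{equation}\label{E:signed}
m(y)\big(z+(J\zeta)(y)\big)+O(|\zeta|^2+z^2).
\end{equation}
Here $m>0$ is smooth, and $J\zeta$ is a smooth function on $S$ depending linearly on $\zeta$. For $\rho\geq3\rho_1$ we have $m=1$ and $J\zeta=0$. Near $p$ we have $m=1+O(\rho^2)$, and the distance vanishes on the graph of $u_{p,\zeta}$. Hence
\begin{equation}\label{E:J}
u_{p,\zeta}=\sigma_p(h-J\zeta)+O(|\zeta|^2),\qquad J\zeta=-\sigma_p(\zeta_p^0+\zeta_p^1x_1)+O(|\zeta|\rho^2).
\end{equation}

Put $\cF(\zeta,f)=2\cH(\Psi_\zeta\circ\Gamma(f))-2H$. By Proposition~\ref{P:end} and \eqref{E:signed}, this is a smooth map into $\cY$ with $\cF(0,0)=0$ and
\begin{equation}\label{E:L}
D\cF(0,0)(\zeta,f)=L(f+J\zeta),\qquad Lf:=(\Delta-c^2)(mf).
\end{equation}
The operator $L\colon\cX\to\cY$ is an isomorphism. On $\rho\leq2\rho_1$ the map $\cF$ does not depend on $\zeta$, so $LJ\zeta=0$ there.

\emph{The outer solution.} On $S_i$ put
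\[
G=m^{-1}\sum_{p\in S_i}\sigma_pa_p\,G_c(\dist_{S_i}(p,\cdot)).
\]
Then $LG=0$ away from the marked points, and $\chi_aG\in\cX$. Near $p$ we have $\dist_{S_i}(p,\cdot)=\rho(1+O(\rho^2))$. Therefore
\[
G=\sigma_pa_p\log\rho+G_p^0+G_p^1x_1+O(\rho^2|\log\rho|)
\]
with constants $G_p^0$ and $G_p^1$. Define $\bar\zeta$ by
\begin{equation}\label{E:zeta}
\bar\zeta_p^0=\eps\big(a_p|\log\eps|+b_p-\sigma_pG_p^0\big),\qquad\bar\zeta_p^1=\eps\sigma_p\big(Hd_p-G_p^1\big),
\end{equation}
and let $\fout=\eps G-J\bar\zeta$. For $R\eps\leq\rho\leq2\rho_1$ we obtain from \eqref{E:J}
\[
\fout=\eps\sigma_p\big(a_p\log(\rho/\eps)+b_p\big)+\eps Hd_px_1+O(\eps|\log\eps|\rho^2).
\]

\emph{The inner solution.} On $\eps M_e$ we use the weight $\rho=\eps r(\cdot/\eps)$, which equals $|x|$ on the ends. Put $\win=H\eps^2\psi(\cdot/\eps)$. Then $\win=O(\rho^2)$ and $\cL_{\eps M_e}\win=2H$. The end $p$ of $\eps M_e+\win V$ is the graph $x_3=\sigma_p(h+\fin)$, where by \eqref{E:ends} and \eqref{E:psi}
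\[
\fin=\eps\sigma_p\big(a_p\log(\rho/\eps)+b_p\big)+\eps Hd_px_1+O(\eps^3\rho^{-2}+\eps^2\log^2\eps+\rho^4).
\]
The explicit terms agree with those of $\fout$. Thus, for $R\eps\leq\rho\leq2\rho_1$,
\begin{equation}\label{E:match}
\fin-\fout=O\big(\eps^3\rho^{-2}+\eps^2\log^2\eps+\rho^4+\eps|\log\eps|\rho^2\big).
\end{equation}

\emph{The glued surface.} Let $\Sigma$ be the union of the parts $\rho\leq2\rho_1$ of the $\eps M_e$ and the part $\rho\geq R\eps$ of $S$, identified by means of $x$. It is connected and oriented, it has $k$ ends, and its genus is that of the configuration. Put
\[
f_0=\fout+(1-\chi_{\sqrt\eps})(\fin-\fout),\qquad w_0=\win+\chi_{\sqrt\eps}(\fout-\fin).
\]
By \eqref{E:match},
\begin{equation}\label{E:w0}
f_0=\fout+O(\eps),\qquad w_0=O(\rho^2).
\end{equation}

For a function $v$ on $\Sigma$ we define an immersion $Y(\zeta,v)$. On the nodes it is $\Phi_{e,\zeta}(\eps M_e+(w_0+v)V)$, and on the sheets it is $\Psi_\zeta\circ\Gamma(f_0+v)$. The two definitions agree on the overlap. We have to solve
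\[
\cN(\zeta,v):=2\cH(Y(\zeta,v))-2H=0 .
\]
On $\rho\leq2\rho_1$ this expression does not depend on $\zeta$. We use the spaces $\cX_\eps$ and $\cY_\eps$ with the norms
\begin{align*}
\|v\|&=\|v\|_{C^{2,\alpha}_{3/2}(\rho\leq2\rho_1)}+\|\chi_{\rho_1/2}v\|_{\cX},\\
\|E\|&=\|E\|_{C^{0,\alpha}_{-1/2}(\rho\leq2\rho_1)}+\|\chi_{\rho_1/2}E\|_{\cY},
\end{align*}
where the weight in the first terms is $\rho$.

\begin{lemma}\label{L:error}
We have $\|\cN(\bar\zeta,0)\|\leq C\eps^{6/5}$. Moreover $\|D^2\cN\|\leq C$ on a ball about $(\bar\zeta,0)$ whose radius does not depend on $\eps$.
\end{lemma}

\begin{proof}
We begin with the second claim. On $\rho\geq\rho_1$ it follows from the smoothness of $\cF$. Near a point of a node, dilate by $1/\rho$. The dilated model, the field $V$ and the ambient metric then have uniformly bounded geometry. The displacement by $v$ has local norm at most $\rho^{1/2}\|v\|$, and the mean curvature is multiplied by $\rho$. So the local norm of $D^2\cN(v_1,v_2)$ is at most $C\rho^{-1}\cdot\rho\,\|v_1\|\|v_2\|$, which suffices.

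For the first claim we distinguish three regions.

\emph{The region $\rho\leq2\sqrt\eps$.} The Euclidean value of $2\cH$ for $\eps M_e+\win V$ is $2H$ plus a quadratic Taylor remainder. For $\rho\leq2R\eps$ the dilation argument bounds the remainder by $O(\rho)=O(\eps)$. On the ends the remainder is the divergence of the Taylor remainder of $\cA$, at a vector of size $O(\eps/\rho)$ and with an increment of size $O(\rho)$. Since $D^2\cA(0)=0$, it is
\[
O\big(\rho^{-1}(\eps/\rho+\rho)\rho^2\big)=O(\eps).
\]

The ambient metric differs from the Euclidean one by $O(x_3^2)$, and its Christoffel symbols are $O(x_3)$. On our surface $x_3$ is both $O(\rho)$ and $O(\eps|\log\eps|)$, and the second fundamental form is $O(1/\rho)$. So the change of metric contributes $O(\eps|\log\eps|)$.

Finally, $w_0-\win$ is supported in $\rho\geq\sqrt\eps$, and it is $O(\eps^2\log^2\eps)$ in this region by \eqref{E:match}. It contributes $O(\eps\log^2\eps)$. Multiplying by $\rho^{1/2}$, we get the bound $C\eps^{5/4}\log^2\eps$.

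\emph{The region $2\sqrt\eps\leq\rho\leq2\rho_1$.} Let $\cG(u)$ be the right-hand side of \eqref{E:mc} for the function $u(x)$, with $\phi=\cosh$. The error is $\cG(h+\fout)-\cG(h)$. Its linear part is $L\fout=0$. The operator $\cG$ is odd, so its second derivative vanishes at $0$, and this remains true after dilation by $1/\rho$. After dilation, $h$ has size $O(\rho)$ and $\fout$ has size $O(\delta)$, where $\delta=\eps|\log\eps|/\rho$. The error is therefore
\[
O\big(\rho^{-1}(\rho+\delta)\delta^2\big)=O\big(\eps^2|\log\eps|^3\rho^{-2}\big).
\]
Multiplying by $\rho^{1/2}$, we get the bound $C\eps^{5/4}|\log\eps|^3$.

\emph{The region $\rho\geq\rho_1$.} Here the error is $\cF(\bar\zeta,\chi_{\rho_1/2}\fout)$. By \eqref{E:L} its linear part is $\eps LG=0$. So its norm is at most $C\eps^2\log^2\eps$.
\end{proof}

\subsection{Exact solutions}

Flexibility is used in the next lemma, where $\zeta$ absorbs the $1$-jets at the marked points.

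\begin{lemma}\label{L:inverse}
For small $\eps$, the derivative $D\cN(\bar\zeta,0)$ has a right inverse $T$ with $\|T\|\leq C$.
\end{lemma}

\begin{proof}
Write $\cL=D\cN(\bar\zeta,0)$. Let $\|E\|\leq1$, and let $\rho_0\leq\rho_1/4$ be a constant to be chosen.

The weighted norms are compatible with dilations. So Lemma~\ref{L:model} gives, on each $\eps M_e$, a solution of $\cL_{\eps M_e}\tilde v=(1-\chi_{\rho_0})E$ of norm at most $C$. Put $v_1=(1-\chi_{\rho_0})\tilde v$. After dilation by $1/\rho$, the approximate solution differs from $\eps M_e$ by $O(\rho)$, by \eqref{E:w0}, and the metric differs from the Euclidean one by $O(\rho^2)$. Hence
\begin{equation}\label{E:step1}
\|\cL(0,v_1)-\cL_{\eps M_e}v_1\|\leq C\rho_0 ,
\end{equation}
with $C$ independent of $\rho_0$.

The remaining term $E_2=E-\cL_{\eps M_e}v_1$ vanishes for $\rho\leq\rho_0$. We regard it as an element of $\cY$, of norm at most $C(\rho_0)$. The function $L^{-1}E_2$ is even, so its $x_2$-derivative vanishes at the marked points. By \eqref{E:J} there is a unique $\zeta$ such that
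\[
v_2=L^{-1}E_2-J\zeta
\]
vanishes to first order at all marked points. We have $|\zeta|+\|v_2\|_{\cX}\leq C(\rho_0)$. Near the marked points the local $C^{2,\alpha}$ norms of $v_2$ are at most $C(\rho_0)\rho^2$. In particular $\|\chi_{\sqrt\eps}v_2\|\leq C(\rho_0)$.

Suppose that $2\sqrt\eps<\rho_0$. Since $Lv_2=0$ on $\rho\leq\rho_0$, the difference $L(\chi_{\sqrt\eps}v_2+J\zeta)-E_2$ is supported in $\sqrt\eps\leq\rho\leq2\sqrt\eps$. Its local norms are at most $C(\rho_0)$, so its norm in $\cY_\eps$ is at most $C(\rho_0)\eps^{1/4}$. On $\rho\geq\sqrt\eps$ the operator $\cL$ differs from $D\cF(0,0)$ by $O(\sqrt\eps|\log\eps|)$ in operator norm. This is because $\bar\zeta$, $f_0/\rho$ near the marked points, and $\|\chi_{\rho_1/2}f_0\|_{\cX}$ are at most of this size. Together with \eqref{E:L} and \eqref{E:step1} we obtain
\[
\|\cL(\zeta,v_1+\chi_{\sqrt\eps}v_2)-E\|\leq C\rho_0+C(\rho_0)\eps^{1/4}.
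\]
Choose first $\rho_0$ and then $\eps$ so that the right-hand side is at most $1/2$. The construction is linear in $E$, and a Neumann series gives $T$.
\end{proof}

\begin{proposition}\label{P:glue}
For every small $\eps$ there is a solution of $\cN(\zeta,v)=0$ at which $D\cN$ has a bounded right inverse. The immersion $Y(\zeta,v)$ is a proper $k$-noid with mean curvature $H$, and its genus is that of the configuration. It has the following properties, where the error terms are in the supremum norm.
\begin{enumerate}
\item $\zeta_p^0=a_p\eps|\log\eps|+O(\eps)$ and $\zeta_p^1=O(\eps)$.
\item For fixed $\Lambda$, the part $\rho\leq\Lambda\eps$ of a node, written in its frame and dilated by $1/\eps$, converges in $C^2$ to the part $r\leq\Lambda$ of $M_e$ as $\eps\to0$.
\item The part $R\eps\leq\rho\leq2\rho_1$ belonging to an end $p$ is a graph
\[
x_3=u_{p,\zeta}(x_1)+a_p\eps\log\rho+O(\eps).
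\]
\item The part $\rho\geq\rho_1$ of the $i$-th sheet is embedded. On compact subsets of $\H^2\times\R$ it converges to the corresponding part of $S_i$ as $\eps\to0$. Its signed distance from $\gamma_i(\zeta)\times\R$ is $\beta_i\ell+O(\eps)$. Here $\beta_i=0$ if $H<1/2$, and $\beta_i=\eps\sum_{p\in S_i}\sigma_pa_p+O(\eps^{6/5})$ if $H=1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the map $E\mapsto E-\cN((\bar\zeta,0)+TE)$ on the ball of radius $2\|\cN(\bar\zeta,0)\|$ in $\cY_\eps$. By Lemmas~\ref{L:error} and~\ref{L:inverse} its derivative has norm at most $C\eps^{6/5}$. So it is a contraction of this ball. Its fixed point gives a solution with
\[
|\zeta-\bar\zeta|+\|v\|\leq C\eps^{6/5},
\]
at which $D\cN\circ T$ is invertible. The surface is smooth by elliptic regularity. Its ends are vertical by Proposition~\ref{P:end}, so it is proper and complete.

Item (1) follows from \eqref{E:zeta}. Item (2) follows from $w_0=O(\rho^2)$ and the bound $C\eps^{6/5}\rho^{3/2}$ on the local norms of $v$. By \eqref{E:w0},
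\[
f_0+v=\eps G-J\zeta+O(\eps)\qquad\text{on }R\eps\leq\rho\leq2\rho_1,
\]
and (3) follows from \eqref{E:J}. On $\rho\geq\rho_1$ we have $f_0+v=\eps G-J\zeta$ up to a term of norm $O(\eps^{6/5})$ in $\cX$. So this part is a graph in the Fermi coordinates of $\gamma_i(\zeta)\times\R$, and (4) follows from \eqref{E:signed} and the definition of $\Gamma$.
\end{proof}

\subsection{Embeddedness}

\begin{proposition}\label{P:emb}
For small $\eps$, the surface of Proposition~\ref{P:glue} is embedded if the configuration is a fan, or if it is a chain and $H=0$. In both cases the cylinders $\gamma_i(\zeta)\times\R$ have positive mutual distances.
\end{proposition}

\begin{proof}
Let $Z_e$ be the part $\rho\leq2\rho_1$ of the node $e$, and let $Z_e'$ be its part $\rho\leq\rho_1$. Let $S_i'$ be the part $\rho\geq\rho_1$ of the $i$-th sheet. The pieces $Z_e'$ and $S_i'$ cover the surface. The numbers (1)--(4) refer to Proposition~\ref{P:glue}.

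\emph{Step 1: Each $Z_e$ is embedded.} Let $p,q$ be ends of $M_e$ with $a_q>a_p$. We claim that, for $|x_1|\leq2\rho_1$,
\begin{equation}\label{E:order}
u_{q,\zeta}-u_{p,\zeta}\geq(a_q-a_p)\,\eps|\log\eps|-C\eps .
\end{equation}
In a fan, $\sigma_q=1$ and $\sigma_p=-1$. So the left-hand side is convex, and \eqref{E:order} follows from (1). For $H=0$ the curves are geodesics,
\begin{equation}\label{E:geod}
\tanh x_3=A_p\cosh x_1+B_p\sinh x_1,\qquad(A_p,B_p)=(\zeta_p^0,\zeta_p^1)+O(|\zeta|^3),
\end{equation}
and again \eqref{E:order} follows from (1).

By (3), the graph belonging to $q$ lies above that belonging to $p$ by at least $(a_q-a_p)\eps\log(\rho/\eps)-C\eps$. This is positive for $\rho\geq\Lambda\eps$, if $\Lambda\geq R$ is a large constant. The part $\rho\leq2\Lambda\eps$ is embedded by (2). The parts $\rho\leq\Lambda\eps$ and $\rho\geq2\Lambda\eps$ have disjoint projections to the $x$-plane. This proves Step~1.

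\emph{Step 2: The $S_i'$ are pairwise disjoint.} In a fan all $\sigma_pa_p$ equal $1$, so $\beta_i\geq0$. By (4), $S_i'$ lies within distance $C\eps$ of $D_i(\zeta)\times\R$. By (1) and Lemma~\ref{L:fan}, these convex sets have mutual distances at least $\eps|\log\eps|$.

For a chain with $H=0$, consider consecutive curves, assigned to the ends $p,q$ of their common node. The geodesic \eqref{E:geod} has the unit normal vector $(A_p,-B_p,1)/(1-A_p^2+B_p^2)^{1/2}$. The product of the two normal vectors is
\[
1+\tfrac12\big((A_q-A_p)^2-(B_q-B_p)^2\big)+O(|\zeta|^4).
\]
It exceeds $1$ by (1), so it is the hyperbolic cosine of the distance between the geodesics. Thus $\gamma_{i+1}(\zeta)$ lies above $\gamma_i(\zeta)$, that is, on the side of $\partial_3$, at distance at least $\frac12\eps|\log\eps|$. The geodesics are therefore nested, and the same bound holds for all pairs. By (4), $S_i'$ lies within distance $C\eps$ of $\gamma_i(\zeta)\times\R$.

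In both cases Step~2 follows for small $\eps$, and so does the last claim of the proposition.

\emph{Step 3: The remaining pairs.} As $\eps\to0$, the piece $Z_e'$ converges to the union of the discs $\rho\leq\rho_1$ about the ends of $M_e$. The origins of the nodes are different and $\rho_1$ is small. So different pieces $Z_e'$ are disjoint. If $\gamma_i$ is incident to $e$, the same limit and (4) show that $Z_e'$ misses $S_i'\setminus Z_e$.

Suppose that $\gamma_i$ is not incident to $e$. In a fan, $\gamma_i$ does not pass through the origin of $e$, and the limit argument applies again. In a chain, assume that $i$ is larger than the indices of the curves incident to $e$; the other case is symmetric. Let $q$ be the top end of $M_e$, so that $a_q=1$. By (2), (3) and Step~1, we have $x_3\leq u_{q,\zeta}(x_1)+C\eps$ on all of $Z_e$. So $Z_e$ lies within distance $C\eps$ of the half-space below the plane assigned to $q$. By Step~2, the distance of $S_i'$ from this half-space is at least $\frac12\eps|\log\eps|-C\eps$. Hence $Z_e$ misses $S_i'$.
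\end{proof}

We can now collect the results.

\begin{theorem}\label{T:main}
Let $k\geq3$ and $g\geq0$, or $(g,k)=(0,2)$. For every $H\in[0,1/2]$ there is a properly immersed $k$-noid of genus $g$ in $\H^2\times\R$ with constant mean curvature $H$ and a horizontal mirror plane. It can be chosen embedded in each of the following cases:
\begin{itemize}
\item $0\leq H\leq H_0$, where $H_0=H_0(g,k)>0$;
\item $g\leq k-2$.
\end{itemize}
For $H<1/2$ it has finite total curvature $-4\pi(g+k-1)$.
\end{theorem}

\begin{proof}
Proposition~\ref{P:glue}, applied to a chain, gives the immersed surfaces. Proposition~\ref{P:emb} gives embedded ones for $H=0$. Applied to a fan, it gives embedded ones for $H>0$ and $g\leq k-2$.

For small positive mean curvature, fix $\eps$ and the embedded minimal surface $Y(\zeta,v)$ obtained from a chain. By \eqref{E:mc}, the surface $z=-\operatorname{artanh}(2H')$ parallel to a vertical plane is a cylinder with mean curvature $H'$. Therefore
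\[
(H',\zeta',v')\mapsto2\cH\Big(Y\big(\zeta',v'-\operatorname{artanh}(2H')\chi_\infty\big)\Big)-2H'
\]
is a smooth map into $\cY_\eps$. It vanishes at $(0,\zeta,v)$, where its derivative in $(\zeta',v')$ has a bounded right inverse. The implicit function theorem gives $k$-noids for all small $H'>0$.

As $H'\to0$, these surfaces converge in $C^2$ on compact subsets of $\Sigma$ to the embedded minimal one. Outside a large compact set they consist of graphs which are uniformly close to the planes $\gamma_i(\zeta')\times\R$. The mutual distances of these planes are bounded below, by Proposition~\ref{P:emb} and continuity. So the surfaces are embedded for $H'\leq H_0$.

For $H<1/2$ the metric on each end approaches the flat one exponentially, and the Gauss curvature decays exponentially. The Gauss--Bonnet theorem gives the total curvature $2\pi(2-2g-k)-2\pi k$.
\end{proof}

For minimal surfaces the theorem is sharp.

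\begin{corollary}\label{C:minimal}
Let $g\geq0$ and $k\geq1$. There is a connected, properly embedded minimal surface in $\H^2\times\R$ with finite total curvature, genus $g$ and $k$ ends, each asymptotic to a vertical plane, if and only if $k\geq3$ or $g=0$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{T:main}, and a vertical plane covers the case $(g,k)=(0,1)$.

Conversely, Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST} proved that a complete connected minimal surface with finite total curvature and two ends, each asymptotic to a vertical plane, is a horizontal catenoid. So $k=2$ forces $g=0$.

For $k=1$, let $\nu$ be the vector of the asymptotic plane. The function $\varphi=\la X,\nu\ra$ on the surface satisfies $\Delta\varphi=(1+\la N,\partial_t\ra^2)\varphi$ and tends to $0$ at infinity. It vanishes by the maximum principle, so the surface is the plane.
\end{proof}

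\begin{remark}
The natural complete statement would be embeddedness for all $g\geq0$, $k\geq3$ and $H\in[0,1/2]$. We have neither proved nor disproved it. The present construction cannot give it: for fixed $H>0$, two adjacent sheets at a Costa--Hoffman--Meeks node bend towards each other, and by Proposition~\ref{P:glue}(3) they cross when $\eps$ is small. We do not claim that the bound $g\leq k-2$ is optimal.
\end{remark}

\end{document}
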